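\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[The motive of Miyawaki lifts]{The motive of Miyawaki's $\mathrm{F}_{14}$ and of its analogues in odd degree}
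\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F46, 11F75, 14G35, 14C30}
\begin{abstract}
We show that the tensor product in Miyawaki's formula for the spinor $L$--function of $F_{14}$ comes from a Galois equivariant isomorphism of rational Hodge structures. This is a special case of a theorem for infinitely many weights in every odd degree at least $3$. The isomorphism is obtained from the Witt operator in cohomology.
\end{abstract}
\maketitle

\section{Introduction}
In 1992 Miyawaki \cite{Mi92} computed Euler factors of the cusp forms $F_{12}$ and $F_{14}$ of degree $3$ and weights $12$ and $14$. He was led to the identities
\begin{align*}
L(s,F_{12})&=L(s-9,\Delta)\,L(s-10,\Delta)\,L(s,\Delta\otimes g_{20}),\\
L(s,F_{14})&=L(s-12,\Delta)\,L(s-13,\Delta)\,L(s,\Delta\otimes g_{26})
\end{align*}
for their spinor $L$--functions, and to an infinite family of lifts containing each example. Here $\Delta$, $g_{20}$, $g_{26}$ are the primitive forms of level one and weights $12$, $20$, $26$. The first identity is a theorem of Heim \cite{He12}, who applied the Witt operator to Ikeda lifts \cite{Ik01}, \cite{Ik06}. Hayashida \cite{Ha14} extended it to higher odd degree. Today both families are known to exist, by Arthur's classification \cite{Ar13}, \cite{CL19}, and Ta\"\i bi \cite{Ta25} has determined their Galois representations.

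One expects a geometric reason for such identities. The last factor belongs to a piece of the cohomology of the moduli space $\cA_3$ of abelian threefolds, and this piece should itself be a tensor product. Tate's conjecture predicts algebraic correspondences which exhibit the factorization. In particular the rational Hodge structure, and with it the periods, should factor. No known theorem deduces this from an isomorphism of Galois representations.

We prove such a factorization for Miyawaki's second family and its analogues in all odd degrees. For an eigenform $H$ of degree $q$ let $M(H)$ be the smallest subspace of the cohomology of $\cA_q$ which is a Hodge substructure, is Galois stable for every $\ell$, and contains the class of $H$ after complexification. Coefficients are taken in the Hecke field $E$ of the forms $f$ and $g$ below. Details are in Section 2.
\\[2mm]
{\bf Theorem} {\it Let $n\ge1$ and let $k$ be even. Let $f$ and $g$ be primitive elliptic cusp forms of level one and of weights $2k-2n$ and $l\le k-2n$. Let $G$ be the Ikeda lift of $f$ of degree $2n$ and weight $k$. Let $F$ be the cusp form of degree $2n+1$ and weight $(k,\dots,k,l+2n)$ with standard $L$--function
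$$L(s,g,st)\prod_{i=1}^{2n}L(s+k-i,f).$$
Then there is an isomorphism of Hodge structures over $E$
\begin{equation}\label{main}
M(F)\cong M(G)\otimes M(g)
\end{equation}
which commutes with $\operatorname{Gal}(\overline\Q/\Q)$ in $\ell$-adic cohomology for every $\ell$.

More precisely, the cohomology of $\cA_{2n+2}$ contains a copy $S$ of the Tate twist $M(G)(2n+1-k)$, independent of $g$. The product map $\cA_{2n+1}\times\cA_1\to\cA_{2n+2}$, followed by a Hecke operator, induces an isomorphism $S\otimes M(g)\to M(F)(2n+1-k)$.}
\\[2mm]
The form $F$ is scalar valued when $l=k-2n$. For $n=1$ these are the forms of Miyawaki's second family, and $k=14$ gives $F_{14}$. The last isomorphism of the Theorem is given by an algebraic correspondence. We do not prove this for the composite \eqref{main}, and the family of $F_{12}$ lies outside our range of weights.

Heim restricts a holomorphic Ikeda lift of degree $4$. For our weights there is no holomorphic Ikeda lift of degree $2n+2$, because the parity is wrong. A residue of an Eisenstein series takes its place. Its cohomology class has degree $\dim(\cA_{2n+1}\times\cA_1)$. We show that this class sees $F\otimes g$ on the product locus and $G$ at the boundary.

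The plan of restricting non-tempered classes from a larger variety is due to Ichino and Prasanna \cite{IP23}, who treated the Jacquet--Langlands correspondence. Sweeting \cite{Sw22} obtained Hodge classes for Yoshida lifts of degree $2$. These are the closest results known to us. Further comments are at the end of the paper.

\section{Ikeda's lifts and the cohomology of $\cA_q$}
We write $\Sp_q$ for the symplectic group of rank $q$, $\Gamma_q=\Sp_q(\Z)$, and $\fg=\mathfrak k\oplus\fp^+\oplus\fp^-=\mathfrak k\oplus\fp$ for the complexified Lie algebra. Here $K=U(q)$, and $\fp^+$ has the roots $\eps_i+\eps_j$. A holomorphic eigenform $H$ generates a representation $\pi(H)$ whose lowest $K$-type is the weight of $H$. Put
$$N=2n+1,\qquad a=k-N-1,\qquad b=l-2,\qquad d_q=\tfrac{q(q+1)}2,\qquad d=d_N+1.$$
Thus $0<b\le a$. We use three Arthur parameters, each with a highest weight:
$$
\begin{array}{lll}
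\text{degree }2n: & \psi_G=f[2n]\boxplus 1, & \lambda_G=(a+1,\dots,a+1),\\
\text{degree }N: & \psi_F=f[2n]\boxplus \Sym^2g,\quad & \lambda_F=(a,\dots,a,b),\\
\text{degree }N+1:\quad & \Psi=f[2n+2]\boxplus 1, & \Lambda=(a,\dots,a).
\end{array}
$$
If $\alpha_p^{\pm1}$ are the parameters of $f$, with $|\alpha_p|=1$, then $f[m]$ stands for the Satake parameters $\alpha_p^{\pm1}p^{(m+1)/2-i}$, $1\le i\le m$.

Let $E\subset\R$ be generated by the Fourier coefficients of $f$ and $g$. A \emph{realization} is a finite dimensional $E$-vector space $M$ with a mixed Hodge structure and with an $E$-linear action of $\operatorname{Gal}(\overline\Q/\Q)$ on $M\otimes\Q_\ell$ for every $\ell$. Morphisms respect all these data, and $M_\C=M\otimes_E\C$. The word motive is used only in this sense. The usual realizations of $f$ and $g$ are $M(f)$ and $M(g)$, with Galois representations $\rho_f$ and $\rho_g$. The weights of $f$ and $g$ differ, so the representations $\Sym^j\rho_f$ and $\Sym^j\rho_f\otimes\rho_g$ are absolutely irreducible at every place of $E$ \cite{Ri75}.

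Let $\cA_q$ be the moduli stack of principally polarized abelian varieties of dimension $q$. One may always pass to level $3$ and take invariants. The self-dual representation $V_\lambda$ gives a local system $\V_\lambda$ of weight $|\lambda|=\sum\lambda_i$. We have morphisms of realizations
$$H^i_c(\cA_q,\V_\lambda)\longrightarrow IH^i(\cA_q,\V_\lambda)\longrightarrow H^i(\cA_q,\V_\lambda),$$
where $IH$ is the intersection cohomology of the Satake compactification. It is pure of weight $i+|\lambda|$. Poincar\'e duality and the Lefschetz decomposition give it a Galois equivariant polarization, so it is a semisimple realization. Its image in $H^i$ is the part of lowest weight, which we call $P^i(\cA_q,\V_\lambda)$. Eigenspaces for the Hecke algebra of $\Sp_q$ are indicated by $[\psi]$. By \cite{Lo88}, \cite{SS90}, \cite{BC83}, the space $IH^i_\C$ is the $L^2$-cohomology. It is the sum of the spaces $H^i(\fg,K;\pi_\infty\otimes V_\lambda)$ over the discrete automorphic representations $\pi$ of level one.

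We need the following three known results.

\smallskip\noindent
{\bf (A)} (Vogan--Zuckerman \cite{VZ84}.) Let $A_\fq$ be the unitary representation attached to a $\theta$-stable parabolic subalgebra $\fq=\mathfrak l+\fu$ and to $V_\lambda$. Put $R=\dim\fu\cap\fp$. Let $e(\fq)$ span $\bigwedge^R(\fu\cap\fp)$, and let $v(\fq)$ span the line in $V_\lambda$ killed by $\fu$. The lowest $K$-type of $A_\fq$ is the one generated by $e(\fq)\otimes v(\fq)$. The space
$$H^i(\fg,K;A_\fq\otimes V_\lambda)=\Hom_K\big(\textstyle\bigwedge^i\fp\otimes V_\lambda,A_\fq\big)$$
is the cohomology in degree $i-R$ of the compact dual of the symmetric space of the Levi subgroup $L$. Invariant forms act on it by restriction. For $i=R$ it is spanned by the orthogonal projection onto the $K$-span of $e(\fq)\otimes v(\fq)$.

\smallskip\noindent
{\bf (B)} (Arthur \cite{Ar13}, with \cite{AMR18}; see \cite[Ch.~8]{CL19}.) A discrete representation of level one with the Satake parameters of $\psi_G$, resp.\ $\psi_F$, has multiplicity one. Its real component is an $A_\fq$ for $\lambda_G$, resp.\ $\lambda_F$, with
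$$L=U(2n-j,j),\quad\text{resp.}\quad L=U(2n-j,j)\times U(1)\qquad(0\le j\le 2n).$$
There are one, resp.\ two, such $A_\fq$ for each $j$. The holomorphic member for $\psi_F$ occurs if and only if $\epsilon(f\times\Sym^2g)=(-1)^n$. This holds here: the weight of $f$ exceeds $2l$, so this root number equals $\epsilon(f)=(-1)^{k-n}$. Hence $F$ exists.

\smallskip\noindent
{\bf (C)} (Ta\"\i bi \cite{Ta25}.) The semisimplified Galois representation on $\bigoplus_iIH^i[\psi]$ is a summand of the spin representation attached to $\psi$. For $f[2m]\boxplus1$ the spin representation is
$$\Sigma_m=\bigoplus_{j=0}^m\Sym^j\rho_f\otimes T_{m,j},$$
where $T_{m,j}$ is a sum of powers of the cyclotomic character, $T_{m,m}$ is the trivial character, and $T_{m,m-1}$ consists of $2m$ distinct powers. For $\psi_F$ it is $\Sigma_n\otimes\rho_g$.

\smallskip
Let $H$ be $G$ or $F$, and let $q$ be its degree. Let $Z\subset H^{d_q}_c(\cA_q,\V_{\lambda_H})$ be the space of classes killed by all Chern classes $c_i$, $i\ge1$, of the Hodge bundle. It is a Hecke stable subrealization. We define $M(H)$ as the $\psi_H$-eigenspace of the image of $Z$ in $IH^{d_q}$. The next lemma shows that this agrees with the definition in the introduction.

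\begin{lemma}\label{motive}
\begin{enumerate}
\item $M(H)_\C$ contains the class of every cuspidal representation of level one and parameter $\psi_H$ whose real component is in the discrete series.
\item The Galois representations on $M(G)$ and $M(F)$ are $\Sym^n\rho_f$ and $\Sym^n\rho_f\otimes\rho_g$. In particular both realizations are simple.
\item $M(H)$ embeds in $P^{d_q}$, and Poincar\'e duality defines a retraction $r_H:P^{d_q}\to M(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Rapidly decreasing forms compute $H_c^*$ \cite{Bo81}. The complex of a discrete series representation vanishes outside the middle degree. So the product of the harmonic cusp form with any invariant Chern form is zero.

(2) The space $M(H)_\C$ lies in the common kernel of the Chern forms on the $L^2$-cohomology of middle degree. By (A) and (B) we must compute this kernel in the middle cohomology of the Grassmannian of $j$-planes in $\C^{2n}$. The Hodge bundle restricts there to $\mathcal S\oplus\mathcal Q^\vee$, up to duality and a trivial summand, where $\mathcal S$ and $\mathcal Q$ are the tautological bundles. Its odd Chern characters are therefore $\pm2\operatorname{ch}_i(\mathcal S)$.

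The cohomology of the Grassmannian is $\bigwedge^j(\C[x]/x^{2n})$, and $\operatorname{ch}_i(\mathcal S)$ acts as a non-zero multiple of the derivation induced by $x^i$. Now $x$ is a principal nilpotent element of the symplectic Lie algebra of $\C[x]/x^{2n}$, and its odd powers span its centralizer. A class of middle degree killed by $x$ is killed by the principal $\mathfrak{sl}_2$. If $x^3,x^5,\dots$ kill it too, then the whole symplectic Lie algebra does. Such classes form a line for even $j$, and there are none for odd $j$. Hence
$$\dim M(G)\le n+1,\qquad \dim M(F)\le 2n+2.$$

Apply (1) to $H$ and to its conjugates under the embeddings of $E$. The holomorphic class has Hodge type $(d_q+|\lambda_H|,0)$. Since $M(H)$ is defined by algebraic operations, the $\ell$-adic comparison theorem shows that $0$ is a Hodge--Tate weight of $M(H)$ at every place of $E$. By (C) and purity, the only constituent of $IH^{d_q}[\psi_H]$ with this property is the one with $j=n$. Its dimension equals the upper bound.

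(3) The holomorphic class pairs non-trivially with its complex conjugate. So the Poincar\'e pairing is perfect on the simple realization $M(H)$. As $M(H)$ comes from $H_c^{d_q}$, the orthogonal projection $IH^{d_q}\to M(H)$ factors through $P^{d_q}$.
\end{proof}
In the same way there is a retraction $r_g:P^1(\cA_1,\V_b)\to M(g)$.

\section{The Witt operator on residual Ikeda lifts}
Let $Q\subset\Sp_{N+1}$ be the standard parabolic subgroup with Levi subgroup $\GL_2\times\Sp_{2n}$. We view $\pi(f)$ as a representation of $\operatorname{PGL}_2(\A)$ and $\pi(g)$ as one of $\SL_2(\A)$. Put
$$\mathcal I(s)=\Ind_Q\big(\pi(f)|\det|^s\otimes\pi(G)\big),$$
with normalized induction. Let $\chi_p$ be the unramified character with $\chi_p(p)=\alpha_p$. Let $I(\chi_p)$ be the unitary representation of $\Sp_{N+1}(\Q_p)$ induced from $\chi_p\circ\det$ on the Siegel parabolic subgroup. It is irreducible \cite{KR92}.

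\begin{lemma}\label{residue}
There is a square integrable automorphic representation $\Pi$ of $\Sp_{N+1}(\A)$ with the following properties.
\begin{enumerate}
\item $\Pi_p\cong I(\chi_p)$ for all $p$. So $\Pi$ has level one and parameter $\Psi$.
\item The constant term along $Q$ embeds $\Pi$ in $\mathcal I(-N/2)$. The constant terms along the other standard maximal parabolic subgroups vanish.
\item $\Pi_\infty=A_\fq$ for $V_\Lambda$, with $L=U(N,1)$. The roots of $\fu\cap\fp$ are $\eps_i+\eps_j$ $(i\le j\le N)$ and $-2\eps_{N+1}$. In particular $R=d$.
\item The $K$-types of $\Pi_\infty$ have multiplicity one. They are
$$(k+2\nu_1,\dots,k+2\nu_N,\,-a-2-2j),\qquad \nu_1\ge\dots\ge\nu_N\ge0,\quad j\ge0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Form the Eisenstein series of the sections of $\mathcal I(s)$ which are spherical at all finite places. The intertwining operator in its constant term is the archimedean operator times
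$$\frac{L(s)\,\zeta(2s)}{L(s+1)\,\zeta(2s+1)},\qquad L(s)=L(s,\pi(f))\prod_{i=1}^{2n}L\big(s+\tfrac N2-i,\pi(f)\times\pi(f)\big).$$
At $s=N/2$ the factor with $i=2n$ has a simple pole, and all other Euler products converge absolutely. The archimedean data are tempered. So the archimedean operator is holomorphic there, and its image is the Langlands quotient. By Langlands' theory \cite{MW95} the residues are square integrable and satisfy (2). They generate a semisimple representation, whose spherical part is the Langlands quotient. So this representation is irreducible. Comparing Satake parameters gives (1).

By \cite[Theorem 6.16]{VZ84}, the Langlands data of the module $A_\fq$ in (3) are as follows: the discrete series of $\GL_2(\R)$ of weight $2a+N+3=2k-2n$, the exponent $N/2$, and the holomorphic discrete series of $\Sp_{2n}(\R)$ with Harish-Chandra parameter $(a+N,\dots,a+2)$. These are our data, which proves (3).

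Finally, the symmetric algebra of $\fu\cap\fp$ is the multiplicity free sum of the $U(N)\times U(1)$-types $(2\nu,-2j)$. After adding the lowest $K$-type $(k,\dots,k,-a-2)$, all these weights are dominant for $K$. So (4) follows from Blattner's formula \cite[Theorem 6.3]{VZ84}.
\end{proof}

Write the symplectic space of $\Sp_{N+1}$ as $X=X_N\oplus X_1$. This gives the subgroup $\Sp_N\times\SL_2$, and the Witt operator is restriction to it. For smooth vectors $\xi\in\Pi$ and $\varphi\in\pi(g)$ put
\begin{equation}
\W(\xi,\varphi)(h)=\int_{\SL_2(\Q)\backslash\SL_2(\A)}\xi(h,x)\,\overline{\varphi(x)}\,dx.
\end{equation}
This is a function of uniform moderate growth on $\Sp_N(\Q)\backslash\Sp_N(\A)$.

We identify $\mathfrak{sp}(X)$ with $\Sym^2X$, and we let $\mathbf e$ be the standard character of $\A/\Q$. A vector $y\ne0$ gives the group of transvections $U_y=\{\exp(t\,y^2)\}$. An isotropic subspace $Y\subset X_N$ gives a parabolic subgroup of $\Sp_{N+1}$, whose unipotent radical $\mathcal U_Y$ has Lie algebra $Y\cdot Y^\perp$. Write $Y^\perp/Y=X'\oplus X_1$. Each $\phi\in\Hom(Y,X'\oplus X_1)$ defines the character $\exp(ev)\mapsto\mathbf e(\langle\phi(e),v\rangle)$ of $\mathcal U_Y$, and hence a Fourier coefficient $\xi_\phi$.

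For $\phi'\in\Hom(Y,X')$, the corresponding coefficient of $\W(\xi,\varphi)$ along $\mathcal U_Y\cap\Sp_N$ is
\begin{equation}\label{expand}
\W(\xi,\varphi)_{\phi'}(1)=\int_{\SL_2(\Q)\backslash\SL_2(\A)}\ \sum_{\phi_1\in\Hom(Y,X_1)}\xi_{\phi'+\phi_1}(x)\,\overline{\varphi(x)}\,dx.
\end{equation}
The sum of the absolute values has moderate growth in $x$. So \eqref{expand} converges absolutely and may be unfolded.

\begin{lemma}\label{small}
Let $\phi\in\Hom(Y,X_1)$. If $\phi$ has rank $2$, then $\xi_\phi=0$. If the image of $\phi$ is a line $\Q y$, then $\xi_\phi$ is left invariant under $U_y(\A)$.
\end{lemma}
\begin{proof}
Suppose that $I(\chi_p)$ has a non-zero functional which transforms under a unipotent group with Lie algebra $\mathfrak r$ by the character $\mathbf e\circ\beta\circ\log$. By the localization principle \cite[\S6]{BZ76}, the character is trivial on the stabilizer of some Lagrangian subspace. Then $\beta$ extends to a linear form on $\mathfrak{sp}(X)$ which kills a Siegel parabolic subalgebra. Such a form is given by an element $A$ of the nilradical. Thus $A^2=0$ and $\beta(uv)=\langle Au,v\rangle$ on $\mathfrak r$.

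Take $\mathfrak r\supset Y\cdot Y^\perp$, with $\beta$ given there by $\phi$. Then $Ae\equiv\phi(e)\bmod Y$ for $e\in Y$. Since $A^2=0$, the image of $\phi$ is isotropic. This excludes rank $2$.

In rank $1$ take $\mathfrak r=Y\cdot Y^\perp+\Q_py^2$. Write $Ae=y+e'$ with $e,e'\in Y$. Then $Ay=-Ae'$, so $\beta(y^2)=-\langle\phi(e'),y\rangle=0$. Hence all non-constant Fourier coefficients of $\xi_\phi$ along $U_y$ vanish.
\end{proof}

\begin{lemma}\label{nonzero}
The functions $\W(\xi,\varphi)$ are cuspidal, and not all of them are zero.
\end{lemma}
\begin{proof}
Take $\phi'=0$ in \eqref{expand}. By Lemma \ref{small} the terms of rank $2$ vanish. The terms of rank $1$ vanish after unfolding, because $\varphi$ is cuspidal. The term $\phi_1=0$ is a constant term of $\xi$. It is zero unless $\dim Y=2$, and in that case it gives an $\SL_2(\R)$-map $\pi(G)\to\pi(g)$. All $\SO(2)$-weights of $\pi(G)$ are at least $k$, while $\pi(g)_\infty$ is irreducible and has the weight $l<k$. So this map is zero, which proves cuspidality.

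Now suppose that $\W=0$. Let $Y=\Q e$ be a line, so that the maps $\phi$ are vectors. Take $\phi'=w\neq0$, and let $y$ be the first standard basis vector of $X_1$. For $v\in X_1(\A)$, translation of $\xi$ by $\exp(ev)$ multiplies $\xi_{w+\phi_1}(x)$ by $\mathbf e(\langle x^{-1}\phi_1,v\rangle)$. The group $\SL_2(\Q)$ has two orbits on $X_1$. So \eqref{expand} gives
$$c_0+\int_{U_y(\A)\backslash\SL_2(\A)}\mathbf e(\langle x^{-1}y,v\rangle)\,J(x)\,dx=0$$
for all $v$, where $c_0$ does not depend on $v$ and
$$J(x)=\int_{U_y(\Q)\backslash U_y(\A)}\xi_{w+y}(ux)\,\overline{\varphi(ux)}\,du.$$
The function $J$ is continuous and integrable, and $x\mapsto x^{-1}y$ is a continuous injection into $X_1(\A)\setminus\{0\}$. A finite measure is determined by its Fourier transform. Hence $J=0$ for all $\xi$ and $\varphi$.

Translate $\varphi$ by $U_y(\A)$ and use that the first Fourier coefficient of $g$ is $1$. We find that the coefficient of index $1$ of $\xi_{w+y}$ along $U_y$ vanishes for every $\xi$.

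The vectors $w+y$ and $y$ are independent and orthogonal. By Witt's theorem, this coefficient is conjugate to an inner integral of the following one. Take the constant term along $Q$, then the Whittaker coefficient on $\GL_2$, and then the Fourier--Jacobi coefficient of index $1$ on $\Sp_{2n}$. By Lemma \ref{residue}(2), the first Fourier--Jacobi coefficient of $G$ must therefore vanish. But Hayashida's relations \cite{Ha11} (see also \cite[\S2]{He12}) obtain every Fourier--Jacobi coefficient of $G$ from the first by a linear operator. So $G=0$, a contradiction.
\end{proof}

Cohomology requires non-vanishing on one particular vector. The next two lemmas provide this. Let $K_p'=\Sp_N(\Z_p)\times\SL_2(\Z_p)$.

\begin{lemma}\label{padic}
The spherical vector $\xi_p^0$ generates $I(\chi_p)^{K'_p}$ as a module over the spherical Hecke algebra of $\SL_2(\Q_p)$.
\end{lemma}
\begin{proof}
The group $\Sp_N\times\SL_2$ has a dense orbit on the Lagrangian subspaces. It contains the subspace formed by an isotropic $Y_0\subset X_N$ of dimension $N-1$ and the graph of an anti-isometry $(Y_0^\perp\cap X_N)/Y_0\to X_1$. Represent this subspace by $\delta\in\Sp_{N+1}(\Z_p)$.

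By the Iwasawa decomposition of $\Sp_N$, a vector $\xi\in I(\chi_p)^{K_p'}$ is determined by the bi-invariant function $x\mapsto\xi(\delta(1,x))$ on $\SL_2(\Q_p)$. Let $\xi(j)$ be its value at $\operatorname{diag}(p^j,p^{-j})$, for $j\ge0$. Then $\xi^0_p(j)=z^j$ with $z=\alpha_p\,p^{-(N+2)/2}$. The quotient $\xi/\xi_p^0$ is locally constant on the Lagrangian Grassmannian, so $\xi(j)/z^j$ is eventually constant. Thus it is enough to generate the unit element $\mathbf 1$ of the Hecke algebra, viewed as such a function.

The basic Hecke operator acts by $T\xi(0)=(p^2+p)\xi(1)$ and
$$T\xi(j)=p^2\xi(j+1)+(p-1)\xi(j)+\xi(j-1)\qquad(j\ge1).$$
Hence
$$\big(T-p^2z-p+1-z^{-1}\big)\,\xi_p^0=(z-1)(p+z^{-1})\,\mathbf 1 .$$
The constant is non-zero because $|z|<1/p$.
\end{proof}

Let $\Pi_\infty[c,t]$ be the isotypic subspace for the type $(k,\dots,k,c)\otimes t$ of $U(N)\times U(1)$. Let $\mathsf e_+$ be a root vector for $2\eps_{N+1}$. It is the raising operator of $\SL_2$. Let $V(i,j)$ be the $K$-type of Lemma \ref{residue}(4) with $\nu=(i,0,\dots,0)$.

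\begin{lemma}\label{real}
If $c+t\ge N-1$, then
$$\Pi_\infty[c,t]=\mathsf e_+\Pi_\infty[c,t-2]+\big(\Pi_\infty[c,t]\cap V(0,0)\big).$$
The last term is zero if $c+t>N-1$.
\end{lemma}
\begin{proof}
By the interlacing rule, our type occurs only in the $V(i,j)$, and at most once in each. It occurs exactly when
$$k\ge c\ge-a-2-2j\qquad\text{and}\qquad c+t=N-1+2i-2j.$$
We use induction on $i$. If $i=0$, then $j=0$ and $c+t=N-1$.

If $i\ge1$, then $V(i-1,j)$ contains the type $[c,t-2]$, and $\mathsf e_+$ maps this copy into $V(i,j)\oplus V(i-1,j-1)$. It suffices to show that the first component is non-zero. In a unitary representation of $\SL_2(\R)$, the raising operator is injective on vectors of positive weight. So a root vector for $2\eps_1$ does not kill the highest weight vector of $V(i-1,j)$. Hence $\fp^+\otimes V(i-1,j)\to V(i,j)$ is a non-zero multiple of the Cartan product. The Cartan product of two non-zero vectors is non-zero.
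\end{proof}

Let $\pi^\pm$ be the discrete series representations of $\Sp_N(\R)$ for $V_{\lambda_F}$ with the following roots of $\fu\cap\fp$: all $\eps_i+\eps_j$ with $i<N$, and $\pm2\eps_N$. Their lowest $K$-types are $(k,\dots,k,c^\pm)$, where $c^\pm=N-1\pm l$.

\begin{theorem}\label{period}
There is a cuspidal representation $\pi$ of $\Sp_N(\A)$ of level one, with parameter $\psi_F$ and $\pi_\infty=\pi^-$, with the following property. The map $\Pi\to\pi\otimes\pi(g)$, given by restriction and orthogonal projection, is injective on
$$\big(\Pi_\infty[c^-,l]\cap V(0,0)\big)\otimes\textstyle\bigotimes_p\xi_p^0.$$
\end{theorem}
\begin{proof}
By Lemma \ref{nonzero} there is an irreducible cuspidal $\pi$ for which the map is non-zero. By continuity it is non-zero on $K$-finite vectors, and so it is onto.

Atobe's local theorem \cite{At20} describes the maximal quotient of $I(\chi_p)$ which is isotypic for the tempered representation $\pi(g)_p$. Its multiplicity space is the representation induced from $\chi_p\circ\det_{2n}\otimes\,\pi(g)_p$, and this is irreducible. So every $\pi_p$ is spherical, with the Satake parameters of $\psi_F$.

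By (B), $\pi_\infty$ is an $A_\fq$ for $V_{\lambda_F}$. By Lemma \ref{residue}(4) and interlacing, the first $N-1$ entries of its lowest $K$-type are at least $k$. But the $i$-th entry is at most $a+N+1=k$, with equality only if all $\eps_i+\eps_j$ are roots of $\fu\cap\fp$. Hence $\pi_\infty=\pi^\pm$.

By surjectivity and Lemma \ref{padic}, the map is non-zero on $\Pi_\infty[c^\pm,l]\otimes\bigotimes\xi_p^0$. It kills $\mathsf e_+\Pi_\infty[c^\pm,l-2]$, since $\pi(g)$ has no vector of weight $l-2$. Lemma \ref{real} now excludes the sign $+$. For the sign $-$, it shows that the map is non-zero on the stated space, which is irreducible under $U(N)\times U(1)$.
\end{proof}

\section{The motive of Miyawaki lifts of odd degree}
Put $H_\Psi=IH^d(\cA_{N+1},\V_\Lambda)[\Psi]$. By (A) and Lemma \ref{residue}, the spherical part of $\Pi$ gives a harmonic form $\omega$ with class in $(H_\Psi)_\C$. We restrict it in two ways.

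The branching rule for a rectangular highest weight reads
\begin{equation}\label{branch}
V_\Lambda|_{\Sp_N\times\SL_2}=\bigoplus_{0\le b'\le a}V_{(a,\dots,a,b')}\otimes V_{b'} .
\end{equation}
So pull-back along $\cA_N\times\cA_1\to\cA_{N+1}$ gives a morphism
\begin{equation}\label{witt}
\W^*:H_\Psi\longrightarrow P^{d_N}(\cA_N,\V_{\lambda_F})\otimes P^1(\cA_1,\V_b)\,(b-a).
\end{equation}
The image lies in the part of lowest weight because $H_\Psi$ is pure.

\begin{lemma}\label{product}
The class $(r_F\otimes r_g)\,\W^*\omega$ is not zero.
\end{lemma}
\begin{proof}
Let $\pi$ be as in Theorem \ref{period}, and let $\eta$ be the harmonic form of $\pi\otimes\pi(g)$. The form $*\bar\eta$ is a multiple of $\bar\eta$. It is closed and rapidly decreasing, and its class lies in $(M(F)\otimes M(g))_\C$ by Lemma \ref{motive}. So it suffices to show that the $L^2$-product of $\eta$ with the restriction of $\omega$ is non-zero.

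By (A), $\omega$ is the projection onto the $K$-span of a vector $e\otimes v$. Likewise $\eta$ is the projection onto the $U(N)\times U(1)$-span of a vector $e'\otimes v'$. The weights of $v$ and $v'$ are $(a,\dots,a,-a)$ and $(a,\dots,a,-b,b)$. The wedge $e'$ arises from $e$ on replacing the roots $2\eps_N,-2\eps_{N+1}$ by their negatives.

By Schur's lemma, the $L^2$-product is a positive multiple of the product of the functions $\omega(e'\otimes v')$ and $\eta(e'\otimes v')$. Both are highest weight vectors of type $[c^-,l]$, and the first lies in $V(0,0)$. By Theorem \ref{period} it remains to prove that $\omega(e'\otimes v')\ne0$. This means that
$$\kappa\longmapsto\langle\kappa e,e'\rangle\,\langle\kappa v,v'\rangle$$
does not vanish identically on $K$. Both factors are real analytic and $K$ is connected, so we may treat them separately.

If $\kappa$ is the rotation by $\vartheta$ in the last two coordinates, the first factor is a non-zero multiple of $\cos^{N-1}\vartheta\,\sin^4\vartheta$.

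For the second factor, consider the sum of the weight spaces of $V_\Lambda$ whose first $N-1$ entries equal $a$. It is the $\Sp_2$-module $V_{(a,a)}$, that is, the harmonic part of $\Sym^a\C^5$. Let $z_+,z_0,z_-\in\C^5$ have the weights $\eps_N-\eps_{N+1}$, $0$, $\eps_{N+1}-\eps_N$. Then $v=z_+^a$. The group $\SL_2\times\SL_2$ fixes $z_0$, so $v'$ is the harmonic projection of $z_-^bz_0^{a-b}$. For $\kappa\in U(2)$ the second factor is therefore a non-zero multiple of
$$\langle\kappa z_+,z_-\rangle^b\,\langle\kappa z_+,z_0\rangle^{a-b}.$$
This is not identically zero, because $U(2)$ acts irreducibly on the span of $z_+,z_0,z_-$.
\end{proof}

\begin{lemma}\label{boundary}
$H_\Psi$ has a subrealization $S$ isomorphic to $M(G)(-a-1)$.
\end{lemma}
\begin{proof}
Let $\Gamma_Q=\Gamma_{N+1}\cap Q$, and let $\mathfrak n$ be the nilradical of the Lie algebra of $Q$. Then $H^*(\Gamma_Q,V_\Lambda)$ is the direct sum of the spaces
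\begin{equation}\label{levi}
H^r\big(\Gamma_{2n},H^u(\GL_2(\Z),H^m(\mathfrak n,V_\Lambda))\big).
\end{equation}
The restriction of $\omega$ to $\Gamma_Q$ is represented by its constant term \cite{Sch83}. This is a non-zero cocycle of degree $d$ with values in $\mathcal I(-N/2)$.

We claim that this module has no non-zero cochains of degree $i<d$. The subgroup $\SO(2)$ of $\GL_2(\R)$ is conjugate in $U(2)$ to $\{\operatorname{diag}(t,t^{-1})\}$. By Frobenius reciprocity, each $K$-type of the module therefore has a weight $\mu$ with
$$\mu_1-\mu_2\ge2k-2n,\qquad \mu_3,\dots,\mu_{N+1}\ge k.$$
The linear form $\mu_1-\mu_2+\mu_3+\dots+\mu_{N+1}$ is at most $2$ on roots, and at most $(N+1)a$ on the weights of $V_\Lambda$. If the $K$-type occurs in $\bigwedge^i\fp\otimes V_\Lambda$, then
$$2i\ge2k-2n+2nk-(N+1)a=4n^2+6n+4=2d .$$
This proves the claim.

So the constant term defines a non-zero class in the lowest degree of the cohomology of the induced module. By \cite[III.3.3]{BW00} and the injectivity of cuspidal cohomology \cite{Bo81}, this lowest degree embeds in the part of \eqref{levi} belonging to $\pi(f)\otimes\pi(G)$. There $r=d_{2n}$ and $u=1$, and hence $m=N$. Thus the restriction of $\omega$ is the class of $\pi(G)$ tensored with a non-zero class of $\GL_2(\Z)$.

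We now make this a statement about realizations. Let $j$ be the inclusion of $\cA_{N+1}$ in its Satake compactification, and let $\iota$ be the inclusion of the stratum $\cA_{2n}$. Restriction to $\Gamma_Q$ is the morphism
$$H^d(\cA_{N+1},\V_\Lambda)\longrightarrow H^d(\cA_{2n},\iota^*Rj_*\V_\Lambda).$$
The spectral sequence of the target degenerates, by \eqref{levi}. By Pink \cite{Pi92} for $\ell$-adic sheaves, and by Burgos and Wildeshaus \cite{BuW04} for Hodge structures, $\iota^*R^qj_*\V_\Lambda$ is the sheaf attached to the algebraic representation
$$\bigoplus_{u+m=q}H^u(\GL_2(\Z),H^m(\mathfrak n,V_\Lambda)).$$

By Kostant's theorem, four constituents of $H^*(\mathfrak n,V_\Lambda)$ have type $\lambda_G$ under $\Sp_{2n}$. They lie in the degrees $N-1$, $N$, $3N-1$ and $3N$. Since $u\le1$, only the second one contributes for $q=N+1$. Its highest weight is $(a,-a-N-1;\lambda_G)$, so its Hodge weight is
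$$|\Lambda|+N+1=|\lambda_G|+2(a+1).$$
Hence the $\lambda_G$-part of $\iota^*R^{N+1}j_*\V_\Lambda$ is a sum of copies of $\V_{\lambda_G}(-a-1)$.

Let $H_0\subset H_\Psi$ be the preimage of the step $r\ge d_{2n}$ in the filtration of the target. Projection to a suitable copy gives a morphism
$$H_0\longrightarrow P^{d_{2n}}(\cA_{2n},\V_{\lambda_G})(-a-1)$$
which sends $\omega$ to a non-zero multiple of the class of $\pi(G)$. Its composite with $r_G$ is therefore onto $M(G)(-a-1)$. It splits, because $H_\Psi$ is semisimple. The resulting subspace $S$ also embeds in ordinary cohomology, since the morphism factors through it.
\end{proof}

\begin{proof}[Proof of the Theorem]
Write $H_\Psi=S\oplus S'$. By (C), a twist of $\Sym^n\rho_f$ occurs at most once in the pure realization $H_\Psi$. So all Galois constituents of $S'$ are twists of $\Sym^j\rho_f$ with $j\ne n$.

Combine $(r_F\otimes r_g)\W^*$ with the perfect pairing $M(g)\otimes M(g)\to E(-b-1)$. This gives a morphism of realizations
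$$H_\Psi\otimes M(g)\longrightarrow M(F)(-a-1),$$
which is non-zero by Lemma \ref{product}. The representations $\Sym^j\rho_f\otimes\rho_g$ are irreducible and have distinct dimensions. By Lemma \ref{motive}, the morphism therefore vanishes on $S'\otimes M(g)$ and is an isomorphism on $S\otimes M(g)$. With Lemma \ref{boundary} this proves \eqref{main}. Note that $-a-1=2n+1-k$.

Finally, $\Sym^n\rho_f\otimes\rho_g$ occurs only once in $P^{d_N}[\psi_F]$, by (C). So every morphism from $S\otimes M(g)$ to $P^{d_N}[\psi_F](-a-1)$ has image in $M(F)(-a-1)$. Hence $r_F$ may be replaced by a Hecke operator which projects $P^{d_N}$ onto $P^{d_N}[\psi_F]$.
\end{proof}

For a holomorphic eigenform $H$ of degree $q$, let $\operatorname{Per}(H)\subset\C$ be the $E$-span of the integrals of its holomorphic $d_q$-form over all cycles with coefficients in the rational local system. It is the set of values which the $E$-linear forms on $M(H)$ take at the class of $H$. The isomorphism \eqref{main} preserves the top step of the Hodge filtration, which is a line. So we obtain

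\begin{corollary}
There is a constant $c\in\C^\times$ such that $\operatorname{Per}(F)$ is spanned by the numbers $c\,\Omega\,\Omega'$ with $\Omega\in\operatorname{Per}(G)$ and $\Omega'\in\operatorname{Per}(g)$. In particular the ratio of the two periods of $g$ is a ratio of two periods of $F$.
\end{corollary}

\noindent\underline{Applications :}\\
Take $n=1$, $k=14$, $f=g_{26}$ and $g=\Delta$. Then $E=\Q$ and $F=F_{14}$, and $G$ is the Saito--Kurokawa lift $\chi_{14}$ of weight $14$. We get
\begin{equation}
M(F_{14})\cong M(\chi_{14})\otimes M(\Delta).
\end{equation}
Both sides have the Hodge types $(36,0)$, $(25,11)$, $(11,25)$, $(0,36)$, and their $L$--function is Miyawaki's factor $L(s,\Delta\otimes g_{26})$. More generally, take $g=\Delta$ and any primitive $f$ of weight $24+2n$. The Theorem then factors the motive of a scalar valued form of weight $12+2n$ in each degree $2n+1$.

\subsection{Final remarks}
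The hypothesis $l\le k-2n$ is forced on this method by \eqref{branch}. It says that the weight of $f$ is at least $2l+2n$. The pair $(g_{20},\Delta)$ violates it, so the Hodge structure of $F_{12}$ is not determined here. We also do not compare the Hodge structures of $M(G)$ and $\Sym^nM(f)$. To make \eqref{main} itself algebraic, one would need an algebraic inverse of the boundary map in Lemma \ref{boundary}.

The statements (B) and (C) rest on Arthur's classification \cite{Ar13}, and our Theorem shares its foundations. We need no hypothesis on $L$--values. Lehmer's conjecture, which is discussed in \cite{He12}, plays no role either, because Lemma \ref{nonzero} uses only the first Fourier coefficient of $g$.

The use of a pulled back Ikeda lift as a kernel is due to Ikeda \cite{Ik06}. Residual representations serve as kernels for non-tempered cusp forms in the work of Ginzburg, Rallis and Soudry \cite{GRS05}. Rohlfs and Speh \cite{RS11} proved in general that residual classes of lowest degree do not vanish, and the first half of the proof of Lemma \ref{boundary} is a direct argument for our case. What we add is the non-vanishing of the cohomological pull-back for every $g$, and the comparison of the two restrictions.

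\end{document}
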